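\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bd}{{\boldsymbol\partial}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bep}{{\boldsymbol\varepsilon}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\s}{\mathfrak s}
\newcommand{\wti}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{crl}{Corollary}[section]
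\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Conformal cohomology is not computable]
{The Cohomology of Finite Conformal Algebras Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A conformal algebra records the singular part of an operator product expansion as a polynomial $\la$-bracket. A finite one is given by a finite table of polynomials, and its structure theory resembles that of a finite-dimensional Lie algebra, both in one indeterminate \cite{DK} and in several \cite{BDK}. Bakalov, Kac and Voronov \cite{BKV} introduced the cohomology of conformal algebras, showed that it governs extensions and deformations, and computed it for the Virasoro and the simple current algebras. Their fourth open problem asks for the computation in several indeterminates. For a finite-dimensional Lie algebra such a computation is a matter of linear algebra. Conformal cochains, however, are polynomials of unbounded degree.

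The computations made since then use special features of the algebra; see, for instance, \cite{BDK,S,LW}. The most general method known to us is that of Bakalov, De Sole and Kac \cite{BDSK}, in which a Virasoro element bounds the degrees of the cochains that matter. To our knowledge, it has not been determined whether there is a method which works for all finite conformal algebras.

We prove that there is none, already in one indeterminate. We construct an explicit conformal algebra $A_1$ of rank $298$, a one-parameter family of finite modules $M_\De$, an integer $e$, and a \emph{non-recursive} set $S\subset\ZZ_+$ such that
\[
\dim\HH^5(A_1,M_\De)=
\begin{cases} e+1&\text{if }\De\in S,\\ e&\text{otherwise.}\end{cases}
\]
For comparison, the cohomology of the Virasoro conformal algebra with coefficients in densities of weight $\De$ jumps when $1-\De$ is a pentagonal number \cite[Theorem 7.2]{BKV}. In two indeterminates we construct an algebra $A_2$ for which even the vanishing of $\HH^3(A_2,M)$ is undecidable. Thus the fourth problem of \cite{BKV}, taken as a problem about all finite conformal algebras, has no algorithmic solution. Both statements follow from a realization theorem: the space of polynomial solutions of \emph{any} system of linear differential equations with polynomial coefficients in two variables occurs in the cohomology of these two fixed algebras.

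We also find exactly where undecidability begins. In $r$ indeterminates, one can decide whether a $q$-cocycle is a coboundary if and only if $r(q-1)\le1$. It follows that one cannot decide whether a first-order deformation of a finite conformal algebra is integrable, nor, for $r\ge2$, whether two finite conformal algebras are isomorphic. Our results do not settle the cohomology of particular simple algebras, such as the Hamiltonian ones.

Several of the tools are old. The use of two-counter machines in algebra is surveyed in \cite{KS}; closest to our encoding is Umirbaev's for differential ideals with two derivations \cite{U}. Undecidable questions about solutions of linear partial differential equations appear in \cite{DL,AP}, and undecidable homological questions in rational homotopy theory appear in \cite{An}. The cohomology of $A_1$ and $A_2$ is found by the method of Loday--Quillen and Tsygan \cite{LQ,T}, with coefficients as in \cite{G}. The new point is that the torsion of a module turns the cocycle condition into an arbitrary differential equation, and that the solutions of this equation can be isolated in one cohomological degree.

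Here is the plan. Section~\ref{s1} fixes the notation and states the algorithmic problem. In Section~\ref{s2} we encode a two-counter machine by a differential operator, and in Section~\ref{s3} we encode a differential operator by a module over an abelian conformal algebra.

In Section~\ref{s4} we construct $A_1$ and $A_2$ and prove the realization theorem (Theorem~\ref{main}).

In Section~\ref{s5} we determine when coboundaries can be recognized (Theorem~\ref{threshold}), and show that undecidability persists for torsion-free algebras and trivial coefficients (Theorem~\ref{trivial}).

In Section~\ref{s6} we treat deformations and isomorphisms (Theorems \ref{deform} and \ref{iso}). Section~\ref{s7} contains some questions.

The ground field is $\CC$, and $\ZZ_+=\{0,1,2,\dots\}$. The input of an algorithm is defined over $\QQ$, except in Lemma~\ref{ode}.

\section{Preliminaries on conformal algebras and their cohomology}\label{s1}

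Fix the number $r\ge1$ of indeterminates and put $H=\CC[\p_1,\dots,\p_r]$. Bold letters denote $r$-tuples, such as $\bd$, $\bl=(\la_1,\dots,\la_r)$ and $\bl_i=(\la_{i,1},\dots,\la_{i,r})$. On a tensor product of $H$-modules over $\CC$, the $\p_l$ act by the Leibniz rule.

\begin{df}
A \emph{conformal algebra} is an $H$-module $A$ with a bilinear bracket $[a_\bl b]\in A[\bl]$ such that
\begin{gather*}
[\p_la_\bl b]=-\la_l[a_\bl b],\qquad [a_\bl b]=-[b_{-\bl-\bd}\,a],\\
[a_\bl[b_\bmu c]]-[b_\bmu[a_\bl c]]=[[a_\bl b]_{\bl+\bmu}c].
\end{gather*}
An \emph{$A$-module} is an $H$-module $M$ with a bilinear action $a_\bl m\in M[\bl]$ such that
\begin{gather*}
(\p_la)_\bl m=-\la_l\,a_\bl m,\qquad a_\bl\p_lm=(\p_l+\la_l)\,a_\bl m,\\
a_\bl(b_\bmu m)-b_\bmu(a_\bl m)=[a_\bl b]_{\bl+\bmu}m.
\end{gather*}
An algebra or a module is \emph{finite} if it is finitely generated over $H$.
\end{df}

We define brackets, actions and cochains by their values on generators. Values that are neither listed nor forced by skew-symmetry are zero.

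We recall the complexes of \cite[Sections 2 and 10]{BKV}. A \emph{basic $q$-cochain} is a linear map $\gamma\colon A^{\otimes q}\to M[\bl_1,\dots,\bl_q]$ which turns $\bd$ in the $i$-th argument into $-\bl_i$ and is skew-symmetric when the arguments and the $\bl_i$ are permuted together. Its differential is
\begin{multline}\label{diff}
(d\gamma)(a_1,\dots,a_{q+1})=\sum_i(-1)^{i+1}{a_i}_{\bl_i}\gamma(\dots,\widehat a_i,\dots)\\
+\sum_{i<j}(-1)^{i+j}\gamma([{a_i}_{\bl_i}a_j],\dots,\widehat a_i,\dots,\widehat a_j,\dots),
\end{multline}
where $a_i$ carries the variable $\bl_i$ and the bracket carries $\bl_i+\bl_j$. The basic complex $\wti C^\bullet(A,M)$ is a complex of $H$-modules, with $\bd$ acting as $\bd_M+\sum\bl_i$. Its quotient by the images of the $\p_l$ is the \emph{reduced complex} $C^\bullet(A,M)$. Their cohomologies are denoted by $\wti\HH^\bullet(A,M)$ and $\HH^\bullet(A,M)$.

Put
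\[
M\langle q\rangle=M[\bl_1,\dots,\bl_q]/(\bd+\bl_1+\dots+\bl_q).
\]
For $q\ge1$, eliminating $\bl_q$ identifies $M\langle q\rangle$ with $M[\bl_1,\dots,\bl_{q-1}]$. If $M=H\otimes F$ is free, eliminating $\bd$ identifies it with $F[\bl_1,\dots,\bl_q]$. When $A$ is free over $H$, a reduced $q$-cochain is just a skew-symmetric function on $q$-tuples of free generators with values in $M\langle q\rangle$. In particular, reduced $1$-cochains are then $H$-linear maps $A\to M$, and reduced $2$-cochains are sesquilinear skew-symmetric maps $A\otimes A\to M[\bl]$.

We use two facts from \cite[Sections 5, 6 and 10]{BKV}. Let $R=\CC[t_1,\dots,t_r]$, and let $\mathfrak a$ be the annihilation Lie algebra of $A$, that is, the quotient of $A\otimes R$ by the relations $\p_la\otimes p=-a\otimes\p p/\p t_l$. First, $\wti C^\bullet(A,M)$ is the complex of continuous cochains of $\mathfrak a$ with values in $M$, multiplication by $\la_l$ being the transpose of $\p/\p t_l$. Second, exterior multiplication makes $\wti C^\bullet(A,\CC)$ a differential graded algebra and $\wti C^\bullet(A,M)$ a module over it. The $\p_l$ are derivations of these products.

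A finite algebra or module over $\QQ$ is specified by a finite presentation over $\QQ[\bd]$ and the products of the generators. A cochain is specified by its values on generators.

\begin{df}
The \emph{coboundary problem} $\mathcal P(r,q)$, $q\ge1$, is to decide, given a finite conformal algebra $A$ in $r$ indeterminates, a finite $A$-module $M$ and a cocycle $c\in C^q(A,M)$, whether $c$ is a coboundary.
\end{df}

\section{Two-counter machines and differential operators}\label{s2}

\begin{df}
Let $E$ and $E'$ be finite-dimensional spaces and let $y=(y_1,\dots,y_n)$. An operator $L\colon E[y]\to E'[y]$ is \emph{normal} if
\[
L=P_0+\sum_j\Bigl(y_jP_j+Q_j\frac{\p}{\p y_j}\Bigr),\qquad P_j,Q_j\in\Hom(E,E').
\]
\end{df}

\begin{remark}\label{normal}
The polynomial solutions of any finite homogeneous system of linear differential equations with polynomial coefficients form a space isomorphic to the kernel of a normal operator. Indeed, one can introduce new unknowns one at a time by equations $g=y_jf$ and $g=\p f/\p y_j$, until the original equations become linear relations with constant coefficients.
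\end{remark}

The next lemma is a linear version of the standard encoding of machines, cf.\ \cite{KS,U}.

\begin{lm}\label{machine}
There is a recursively enumerable, non-recursive set $S\subset\ZZ_+$ with the following properties.
\begin{enumerate}
\item There are an injective normal operator $L$ in two variables and a vector $v\in E'$, both defined over $\QQ$, such that for $\De\in\ZZ_+$ one has $y_1^\De v\in\im L$ if and only if $\De\in S$.
\item There is a family of normal operators $L_\De=L'+\De L''$ in two variables, with $L',L''$ defined over $\QQ$, such that $\dim\Ker L_\De=1$ for $\De\in S$ and $\Ker L_\De=0$ for all other $\De\in\CC$.
\end{enumerate}
\end{lm}

\begin{proof}
A two-counter machine has finitely many states. Each non-halting state $i$ refers to a counter $c(i)\in\{1,2\}$ and is of one of two types. An \emph{adding} state increases the counter by one and passes to a state $i'$. A \emph{testing} state passes to a state $i'$ if the counter is zero, and otherwise decreases it by one and passes to a state $i''$. By Minsky's theorem \cite[Section 14.1]{M}, there is a machine for which it is undecidable whether it halts when started in state $1$ with counters $(\De,0)$. Let $S$ be the set of $\De$ for which this run visits only finitely many configurations. It is recursively enumerable. If it were recursive, we could decide halting by following a run with $\De\in S$ until it halts or repeats.

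1. Represent the configuration with non-halting state $i$ and counters $(a,b)$ by the monomial $y_1^ay_2^bs_i$. Let $\Theta$ be the linear operator on $\bigoplus_i\CC[y_1,y_2]s_i$ which sends each configuration to the next one, where $s_i=0$ for a halting state.

The operator $1-2\Theta$ is injective. Otherwise its kernel would contain a non-zero vector $f$ with integer coefficients, and $f=2^n\Theta^nf$ would be divisible by all powers of $2$. Put $m=y_1^\De s_1$. If $\De\in S$, then $m$ lies in a finite-dimensional $\Theta$-invariant subspace, hence in $\im(1-2\Theta)$. If $\De\notin S$, the $\Theta^bm$ are distinct and non-zero. Define a functional $\psi$ on configurations by $\psi(m')=2^{a-b}$ if $\Theta^am'=\Theta^bm$, and $\psi(m')=0$ if there are no such $a,b$. Then $\psi\circ(1-2\Theta)=0$ and $\psi(m)=1$, so $m\notin\im(1-2\Theta)$.

Now let $f=\sum f_is_i$. For an adding state, $\Theta(f_is_i)=y_{c(i)}f_is_{i'}$. For a testing state, write uniquely $f_i=g_i+y_{c(i)}h_i$ with $\p g_i/\p y_{c(i)}=0$; then $\Theta(f_is_i)=g_is_{i'}+h_is_{i''}$. Take as unknowns the $f_i$ of the adding states and the $g_i,h_i$ of the testing states. Let the components of $L$ be the resulting expression for $(1-2\Theta)f$ and the derivatives $\p g_i/\p y_{c(i)}$, and let $v=(s_1,0)$. This $L$ is normal and has the required properties.

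2. Add two scalar unknowns $p,\tilde p$ and put
\[
L_\De(f,p,\tilde p)=\Bigl(Lf-pv,\ \frac{\p p}{\p y_2},\ \frac{\p p}{\p y_1}-\tilde p,\ y_1\tilde p-\De p\Bigr).
\]
The last three components force $p\in\CC y_1^\De$ if $\De\in\ZZ_+$, and $p=0$ otherwise. Apply Part 1.
\end{proof}

\section{The module of a differential operator}\label{s3}

Fix $k\ge2$ and a normal operator in the $r(k-1)$ variables $y=(\bl_1,\dots,\bl_{k-1})$:
\[
L=P_0+\sum_{i<k}\sum_{l=1}^r\Bigl(\la_{i,l}P_{il}+Q_{il}\frac{\p}{\p\la_{i,l}}\Bigr)\colon E[y]\to E'[y].
\]
Consider the finite-dimensional space
\[
T=\bigoplus_{1\le i<j\le k}E_{ij}\ \oplus\ \bigoplus_{l=0}^rE'e_l ,
\]
where the $E_{ij}=E_{ji}$ are copies of $E$ and the $E'e_l$ are copies of $E'$. For $x\in E$ and $i<j$, let $x_{ij}$ be the copy of $x$ in $E_{ij}$, and put $x_{ji}=-x_{ij}$. For $1\le l\le r$, let $\ep_l$ map $E'e_l$ identically onto $E'e_0$ and kill the other summands. Then $\ep_l\ep_m=0$. We make $T$ an $H$-module by
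\[
\bd=\bal+\bep,\qquad \bal=(1,0,\dots,0).
\]
Note that $\p_1$ is invertible on $T$. Define maps $\kappa_i(\bl)\colon E\to T[\bl]$ by
\begin{align*}
\kappa_i(\bl)x&=\sum_{j\ne i}x_{ij}+\sum_{l=1}^r\bigl((Q_{il}x)e_l+\la_l(P_{il}x)e_0\bigr)\qquad(i<k),\\
\kappa_k(\bl)x&=\sum_{j\ne k}x_{kj}+(P_0x)e_0-\sum_{i<k}\sum_{l=1}^r(Q_{il}x)e_l .
\end{align*}

Let $b_i$ be an $E$-valued polynomial in the variables $\bl_j$, $1\le j\le k$, $j\ne i$. Let $f_i\in E[y]$ be obtained from it by the substitution $\bl_k=-\bal-\bl_1-\dots-\bl_{k-1}$. For each $i$ the correspondence $b_i\mapsto f_i$ is bijective.

\begin{lm}\label{key}
For $g\in E'[y]$, the equality
\begin{equation}\label{keyeq}
\sum_{i=1}^k\kappa_i(\bl_i)\,b_i=g\,e_0
\end{equation}
holds in $T\langle k\rangle$ if and only if $f_1=\dots=f_k$ and $Lf_k=g$.
\end{lm}

\begin{proof}
Identify $T\langle k\rangle$ with $T[y]$ by putting $\bl_k=-\bal-\bep-\sum_{j<k}\bl_j$. For $i<k$ the polynomial $b_i$ does not involve $\bl_i$, so it becomes $f_i$ with $\bl_i$ replaced by $\bl_i+\bep$. The polynomial $b_k=f_k$ is unchanged. By Taylor's formula, the left side of \eqref{keyeq} is
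\[
\sum_{i=1}^k\kappa_i(\bl_i)f_i+\sum_{i<k}\sum_{l=1}^r\ep_l\,\kappa_i(\bl_i)\frac{\p f_i}{\p\la_{i,l}} .
\]
Its component in $E_{ij}$, $i<j$, is $f_i-f_j$. If all $f_i$ are equal to $f$, the components in $E'e_l$ with $l\ge1$ cancel, and what remains is $(Lf)e_0$.
\end{proof}

Let $N=Hw_1\oplus\dots\oplus Hw_k$ be the abelian conformal algebra of rank $k$. Take copies $E_1,\dots,E_k$ of $E$ and define an $N$-module by
\begin{equation}\label{M}
M=\bigoplus_{i=1}^k(H\otimes E_i)\oplus T,\qquad {w_i}_\bl\,x=\kappa_i(\bl)x\quad(x\in E_i).
\end{equation}
The module axiom holds because any two successive actions give zero. For $g\in E'[y]$ define $c_g\in C^k(N,M)$ by
\[
c_g(w_1,\dots,w_k)=g\,e_0 .
\]
It is a cocycle, since $N$ is abelian and acts trivially on $T$.

\begin{prop}\label{cob}
The cocycle $c_g$ is a coboundary if and only if $g\in\im L$. In that case $c_g=db$ for a cochain $b$ with values in $\bigoplus H\otimes E_i$.
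\end{prop}

\begin{proof}
For $b\in C^{k-1}(N,M)$, let $(-1)^{i+1}b_i$ be the component of $b(w_1,\dots,\widehat w_i,\dots,w_k)$ in $H\otimes E_i$, with $\bd$ eliminated. By \eqref{diff}, $(db)(w_1,\dots,w_k)$ is the left side of \eqref{keyeq}. Hence $db=c_g$ implies $g\in\im L$. Conversely, given a solution of \eqref{keyeq}, let $b$ have only these components. Then $db$ vanishes on every tuple with a repeated entry, because $w_j$ kills $E_i$ for $j\ne i$. So $db=c_g$.
\end{proof}

\section{Betti numbers}\label{s4}

For the abelian algebra $N$ in one indeterminate, the solutions of $Lf=0$ share their cohomological degree with infinitely many other classes. To separate them, we replace $N$ by an algebra whose cohomology looks like that of an abelian algebra, but with generators of degree $2$ instead of $1$. In this section
\[
(r,k)=(1,3)\quad\text{or}\quad(r,k)=(2,2),
\]
so that $L$ is an operator in two variables.

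\subsection{The algebras $A_1$ and $A_2$}

Let $I=\{1,\dots,k\}$ and let $W$ be the set of $k^2$ letters $w_{ia}$, $i,a\in I$. Let $U$ have the basis $u_{w,l}$ with $w\in W$, $0\le l\le r$, and let $Z$ have the basis $z_{w,l}$ with $w\in W$, $1\le l\le r$. Put $\s=\mathfrak{sl}_{10}$, $V=\CC^{10}$, and
\[
A_r=H\otimes\bigl(\s\oplus V^*\oplus(V\otimes U)\oplus Z\bigr).
\]
For $a\in\s$ and any generator $b$ put $[a_\bl b]=a\cdot b$, where $\s$ acts trivially on $U$ and $Z$. For $\xi\in V^*$ and $x\in V$ put
\[
[\xi_\bl\,xu_{w,l}]=\xi(x)z_{w,l}\quad(l\ge1),\qquad
[\xi_\bl\,xu_{w,0}]=\xi(x)\sum_{l=1}^r\p_lz_{w,l}.
\]
The Jacobi identity holds because $Z$ is central and the pairing $\xi(x)$ is $\s$-invariant. The algebras $A_1$ and $A_2$ are perfect, and free over $H$ of ranks $298$ and $237$. They do not depend on $L$.

Let $\Phi=H\otimes V^*$ be the $A_r$-module with $a_\bl\xi=a\cdot\xi$ for $a\in\s$. Define basic cocycles $\beta_{w,l}\in\wti C^2(A_r,\CC)$ and $\varphi\in\wti C^1(A_r,\Phi)$ by
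\[
\beta_{w,l}(\xi,xu_{w,l})=\xi(x),\qquad\varphi(\xi)=\xi .
\]
The $1$-cochain $z_{w,l}\mapsto1$ has differential $\p_l\beta_{w,0}-\beta_{w,l}$. Therefore in cohomology
\begin{equation}\label{beta}
\beta_{w,l}=\p_l\beta_{w,0}\qquad(1\le l\le r).
\end{equation}

\begin{lm}\label{lqt}
In degrees $\le7$, multiplication gives isomorphisms
\begin{align*}
\wti\HH^\bullet(A_r,\CC)&\simeq\Sym(B)\otimes\textstyle\bigwedge(\chi_3,\chi_5,\chi_7),\\
\wti\HH^\bullet(A_r,\Phi)&\simeq H\varphi\otimes\wti\HH^\bullet(A_r,\CC).
\end{align*}
Here $\chi_j$ has degree $j$ and is killed by $\bd$, and $H\varphi$ is free of rank one. The $H$-module $B$ has degree $2$. It is freely generated by the $\beta_{w,0}$, $w\in W$, and, if $r=2$, by one more class $\beta_\infty$.
\end{lm}

\begin{proof}
The annihilation algebra is $\mathfrak a=(\s\oplus V^*\oplus(V\otimes U)\oplus Z)\otimes R$. Grade it by $\deg t_l=1$ and $\deg u_{w,0}=-1$, the other generators having degree $0$. The two basic complexes are the graded duals of the chain complexes $C_\bullet(\mathfrak a)$ and $C_\bullet(\mathfrak a,V\otimes R)$, where only $\s\otimes R$ acts on $V\otimes R$. Each chain space has finite-dimensional graded pieces. Since $\s$ acts semisimply on chains and trivially on homology, we may pass to $\s$-coinvariants.

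Let $x_i$ and $\xi_i$ be dual bases of $V$ and $V^*$, and let $a_{ij}=x_i\otimes\xi_j$ be the matrix units. A chain of degree $\le8$ involves fewer than $10$ tensor factors $V$ and fewer than $10$ factors $V^*$. By the first and second fundamental theorems of invariant theory, the coinvariants of such a tensor product have the following basis: the monomials in which every index that occurs does so once in a factor $V$ and once in a factor $V^*$, up to renaming the indices. Replacing a factor $V\otimes V^*$ by $\s$ means taking the kernel of the trace, and this removes exactly the monomials having some $a_{ii}$ in that factor.

Following the indices, we split a monomial of $C_\bullet(\mathfrak a)_\s$ into connected pieces. With $p,p_i\in R$, $u\in U$ and $z\in Z$, these are the single elements $zp$, the \emph{paths}
\[
\xi_1p_0\wedge a_{12}p_1\wedge\dots\wedge a_{m,m+1}p_m\wedge x_{m+1}u\,p_{m+1}\qquad(m\ge0),
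\]
and the \emph{cycles}
\[
a_{12}p_1\wedge a_{23}p_2\wedge\dots\wedge a_{m1}p_m\qquad(m\ge2).
\]
Elements of different pieces commute, since they have no common index. Inside a piece only neighbours have a non-zero bracket. For a cycle of length $2$ this bracket is $(a_{11}-a_{22})p_1p_2$, which gives zero in the coinvariants. Hence, in degrees $\le8$, the complex $C_\bullet(\mathfrak a)_\s$ is the graded symmetric power of the complex of connected pieces. This is an identification of coalgebras. Indeed, a part of a monomial which is not a union of pieces has non-zero $\s$-weight, so it does not contribute to the coproduct. By the K\"unneth formula, in degrees $\le7$ the cohomology is the free graded commutative algebra on the dual of the homology of the connected pieces.

The paths and the elements $zp$ form the complex
\[
\dots\to R^{\otimes3}\otimes U\to R^{\otimes2}\otimes U\to R\otimes Z,
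\]
with $R\otimes Z$ in degree $1$. It is the bar resolution of $R\otimes U$, followed by the surjection $R\otimes U\to R\otimes Z$ given by $pu_{w,l}\mapsto pz_{w,l}$ for $l\ge1$ and $pu_{w,0}\mapsto-\sum_l(\p p/\p t_l)z_{w,l}$. Its homology is therefore concentrated in degree $2$ and consists of the elements
\[
\sum_{w\in W}\Bigl(p_wu_{w,0}+\sum_{l=1}^r\frac{\p p_w}{\p t_l}u_{w,l}\Bigr),\qquad p_w\in R .
\]
The cocycle $\beta_{w,0}$ takes the value $p_w(0)$ on this element. So the $\beta_{w,0}$ freely generate the graded dual over $H$.

The cycles form Connes' complex of $R$, shifted by one and with its lowest term removed. As $R$ is commutative, its homology in degree $m\ge2$ is the cyclic homology $\operatorname{HC}_{m-1}(R)$. For a polynomial ring and $j\ge1$, the space $\operatorname{HC}_j(R)$ is $\Omega^j_R/d\Omega^{j-1}_R$, plus a copy of $\CC$ if $j$ is even \cite[Section 3.2]{L}. The copies of $\CC$ give $\chi_3,\chi_5,\chi_7$, which are killed by $\bd$ for degree reasons. The quotients of forms vanish, except for $r=2$, $j=1$, where $\Omega^1_R/dR\simeq\Omega^2_R\simeq R$ gives $H\beta_\infty$. This proves the first formula.

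A monomial of $C_\bullet(\mathfrak a,V\otimes R)_\s$ has exactly one more piece, namely a path whose last factor is the coefficient. These paths form the bar resolution of $R$, starting in degree $1$. Its homology is $R$, on which $\varphi$ is evaluation at $0$. The same argument, now for comodules, gives the second formula.
\end{proof}

\subsection{The modules $M_L$}

We take many copies of the data of Section~\ref{s3}. The multiplicities will exclude all cocycles except those coming from $\Ker L$. Put
\[
T^\sharp=\bigoplus_{\ba\in I^k}T^{\ba},\qquad
F=\bigoplus_{i\in I}\ \bigoplus_{\ba'\in I^{I\setminus\{i\}}}E^{i,\ba'},
\]
where the $T^\ba$ are copies of the $H$-module $T$ and the $E^{i,\ba'}$ are copies of $E$. For $\ba\in I^k$, let $\ba\setminus i$ denote $\ba$ with its $i$-th entry deleted. For $w\in W$ define $K_\bl(w)\colon F\to T^\sharp[\bl]$ as follows. Whenever $a_i=a$, the map $K_\bl(w_{ia})$ sends $E^{i,\ba\setminus i}$ to $T^\ba[\bl]$ by $\kappa_i(\bl)$. It kills $E^{j,\ba'}$ for $j\ne i$. Since the $\kappa_i$ have degree $\le1$, we can write $K_\bl=K_0+\sum_{l=1}^r\la_lK_l$.

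Define
\[
M_L=(\Phi\otimes F)\oplus T^\sharp ,
\]
where $\s$ acts on the factor $\Phi$, and
\[
(xu_{w,l})_\bl(\xi\otimes f)=\xi(x)K_l(w)f\qquad(f\in F,\ 0\le l\le r).
\]
The only non-trivial instance of the module axiom is again the $\s$-invariance of $\xi(x)$. We obtain an exact sequence of finite $A_r$-modules, split over $H$, in which $T^\sharp$ is a trivial module:
\begin{equation}\label{ses}
0\to T^\sharp\to M_L\to\Phi\otimes F\to0 .
\end{equation}

If $r=2$, adjoin to $W$ one more letter $\infty$, with $K_\bl(\infty)=0$. For $j\ge1$, let $X_j$ be the space of symmetric functions on $(j-1)$-tuples of letters with values in $F[\bl_1,\dots,\bl_{j-1}]$. Let $Y_j$ be the space of symmetric functions on $j$-tuples of letters with values in $T^\sharp\langle j\rangle$. As usual, letters and variables are permuted together. Define $\delta_j\colon X_j\to Y_j$ by
\[
(\delta_jb)(\omega_1,\dots,\omega_j)=\sum_{n=1}^jK_{\bl_n}(\omega_n)\,b(\omega_1,\dots,\widehat\omega_n,\dots,\omega_j).
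\]

\begin{lm}\label{kernel}
The map $\delta_1$ is injective, and $\Ker\delta_k\simeq\Ker L$.
\end{lm}

\begin{proof}
The first claim is seen from the components in the $E_{ij}$.

Let $\delta_kb=0$, and let $b^{i,\ba'}$ be the components of $b$. We claim that $b^{i,\ba'}(\omega_1,\dots,\omega_{k-1})=0$ unless $(\omega_1,\dots,\omega_{k-1})$ is a permutation of $(w_{ja'_j})_{j\ne i}$. If it is not, some $w_{ja'_j}$ with $j\ne i$ is missing from the tuple. Since the tuple has only $k-1$ entries, we can choose $a_i\in I$ so that $w_{ia_i}$ is also missing. This completes $\ba'$ to some $\ba\in I^k$. Take the component of $(\delta_kb)(\omega_1,\dots,\omega_{k-1},w_{ia_i})$ in $E_{ij}\subset T^\ba$. Only the letters $w_{ia_i}$ and $w_{ja_j}$ can contribute to it, so it equals $\pm b^{i,\ba'}(\omega_1,\dots,\omega_{k-1})$. Since $E_{ij}\langle k\rangle=E[\bl_1,\dots,\bl_{k-1}]$, the claim follows.

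A function $b$ with this support is the same as a collection of arbitrary polynomials $b_i^{\ba'}=b^{i,\ba'}((w_{ja'_j})_{j\ne i})$. The component of $\delta_kb$ in $T^\ba$ then vanishes except on the permutations of $(w_{1a_1},\dots,w_{ka_k})$. On this tuple it is $\sum_i\kappa_i(\bl_i)b_i^{\ba\setminus i}$. By Lemma~\ref{key}, $\delta_kb=0$ if and only if, for every $\ba$, the corresponding polynomials $f_i^{\ba\setminus i}$ are all equal to one element $f^\ba\in\Ker L$. Then $f^\ba$ is independent of $a_i$ for every $i$, and so is independent of $\ba$. Conversely, every $f\in\Ker L$ gives such a collection.
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{main}
Let $L\colon E[y_1,y_2]\to E'[y_1,y_2]$ be a normal operator.
\begin{enumerate}
\item In one indeterminate,
\[
\HH^5(A_1,M_L)\simeq\Ker L\oplus\CC^{e},\qquad e=702\dim E+486\dim E'.
\]
\item In two indeterminates,
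\[
\HH^3(A_2,M_L)\simeq\Ker L .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The basic cohomologies of $T^\sharp$ and $\Phi\otimes F$ are $\wti\HH^\bullet(A_r,\CC)\otimes T^\sharp$ and $\wti\HH^\bullet(A_r,\Phi)\otimes F$. We first pass to the reduced ones.

Call an $H$-module \emph{regular} if $\p_1$ is injective on it and, when $r=2$, $\p_2$ is injective on its quotient by $\p_1$. The module $T^\sharp$ is regular, because $\p_1$ is invertible on it. A module $H\otimes Y$ is free for every $H$-module $Y$, so its direct summands are regular. Hence all terms of the two basic complexes are regular. By Lemma~\ref{lqt}, so are their cohomology modules in degrees $\le7$. Apply the long exact sequence of multiplication by $\p_1$, and then, if $r=2$, that of multiplication by $\p_2$. We find that in degrees $\le7-r$ the reduced cohomology is the quotient of the basic cohomology by $\bd$.

Identify $B$ with the space of $\CC[\bl]$-valued functions of one letter, using the basis of Lemma~\ref{lqt}, so that $\bd$ acts as $\bl$. Then $\Sym^j(B)$ is the space of symmetric functions of $j$ letters, with the shuffle product. Put $\Lambda=\bigwedge(\chi_3,\chi_5)$. In degrees $\le7-r$ we obtain
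\[
\HH^\bullet(A_r,\Phi\otimes F)=\bigoplus_{j\ge1}X_j\otimes\Lambda,\qquad
\HH^\bullet(A_r,T^\sharp)=\bigoplus_{j\ge1}Y_j\otimes\Lambda,
\]
where $X_j$ has degree $2j-1$ and $Y_j$ has degree $2j$. There is no term with $j=0$, since $T^\sharp/\p_1T^\sharp=0$.

Next we find the connecting homomorphism of \eqref{ses}. For $f\in F$, regard $\varphi\otimes f$ as a cochain with values in $M_L$. By \eqref{diff},
\[
d(\varphi\otimes f)=-\sum_{w}\sum_{l=0}^r\beta_{w,l}\otimes K_l(w)f .
\]
By \eqref{beta}, the class of this cocycle in $B\otimes T^\sharp$ is the function $w\mapsto-K_\bl(w)f$. The connecting homomorphism of the basic complexes commutes, up to sign, with multiplication by $\wti\HH^\bullet(A_r,\CC)$, and it induces that of the reduced complexes. Hence the latter is $\pm\delta_j\otimes1$ on $X_j\otimes\Lambda$.

1. For $r=1$, the long exact sequence around $\HH^5(A_1,M_L)$ reads
\[
X_1\chi_3\xrightarrow{\ \pm\delta_1\ }Y_1\chi_3\to\HH^5(A_1,M_L)\to X_3\xrightarrow{\ \pm\delta_3\ }Y_3 .
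\]
By Lemma~\ref{kernel}, $\Ker\delta_3\simeq\Ker L$, and the dimension of $\Coker\delta_1$ is
\[
9\dim T^\sharp-\dim F=243(3\dim E+2\dim E')-27\dim E=e .
\]

2. For $r=2$ we have $\HH^3(A_2,T^\sharp)=0$. Therefore $\HH^3(A_2,M_L)=\Ker\delta_2\simeq\Ker L$.
\end{proof}

By Remark~\ref{normal}, the theorem applies to the solutions of any linear system with polynomial coefficients in two variables. Now let $M_\De$ be the module $M_L$ for the operator $L=L_\De$ of Lemma~\ref{machine}. Its underlying $H$-module does not depend on $\De$, and its structure constants are polynomials of degree $\le1$ in $\De$ with rational coefficients.

\begin{crl}\label{betti}
There is an integer $e$ such that, for all $\De\in\CC$,
\[
\dim\HH^5(A_1,M_\De)-e=\dim\HH^3(A_2,M_\De)=
\begin{cases}1&\text{if }\De\in S,\\0&\text{otherwise.}\end{cases}
\]
Consequently, no algorithm computes $\dim\HH^5(A_1,M)$ for finite modules $M$, even among those for which it is finite, and no algorithm decides whether $\HH^3(A_2,M)=0$.
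\end{crl}

\begin{remark}
The complement of $S$ is not recursively enumerable. Hence, if ZFC is consistent, there is an integer $\De$ for which the equality $\HH^3(A_2,M_\De)=0$ is true but not provable in ZFC.
\end{remark}

\section{The coboundary problem}\label{s5}

\subsection{Equations in one variable}

The algorithm of the next subsection rests on the following lemma. The idea of making the leading matrix of a system non-degenerate is that of Abramov's eliminations \cite{Ab}. We apply it to both the rows and the kernel, since our systems may be underdetermined.

\begin{lm}\label{ode}
Let $\mathbb K$ be a number field. Let $D$ be the algebra of operators on $\mathbb K[\la]$ generated by $\la$, by $x=d/d\la$, and by finitely many shifts $e^{\pm\alpha x}$, $\alpha\in\mathbb K$. There is an algorithm which, given these data, an $m\times n$ matrix $P$ over $D$ and $c\in\mathbb K[\la]^m$, decides whether $Pp=c$ has a solution $p\in\mathbb K[\la]^n$.
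\end{lm}

\begin{proof}
The algebra $D$ has a basis of elements $\la^ix^je^{\alpha x}$, so one can compute in it. It is an Ore extension of a commutative Noetherian domain, hence has a skew field of fractions $\mathcal Q$. Put $\deg\la=1$, $\deg x=-1$, and expand the exponentials. Every non-zero element of $D$ then has a leading homogeneous term in the Weyl algebra, and leading terms multiply. So $-\deg$ extends to a discrete valuation of $\mathcal Q$. Let $\mathcal O$ be its valuation ring. The homogeneous elements of degree $0$ are the polynomials in $\theta=\la x$, so the residue field is $\mathbb K(\theta)$. We denote residues by a bar.

We claim that for some $\rho$ there are a $\rho\times m$ matrix $G$ and an $n\times(n-\rho)$ matrix $J$ over $D$ such that
\begin{equation}\label{cert}
\begin{gathered}
PJ=0,\qquad\text{the entries of $GP$ and $J$ lie in }\mathcal O,\\
\operatorname{rank}\overline{GP}=\rho,\qquad\operatorname{rank}\overline J=n-\rho .
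\end{gathered}
\end{equation}
Let $\rho$ be the rank of $P$ over $\mathcal Q$. The row space of $P$ meets $\mathcal O^n$ in a direct summand, so it has a basis of $\rho$ rows in $\mathcal O^n$ with independent residues. Multiply each of them on the left by a non-zero element of $D$ to make it a $D$-linear combination of the rows of $P$. After a further multiplication by a power of $\la$ or $x$, the multiplier has degree $0$, so the residues remain independent. This gives $G$. The same argument for the right kernel of $P$ gives $J$.

The conditions \eqref{cert} can be checked, so we find $G$ and $J$ by enumeration. Choose $j_0\ge\max(0,\deg Gc)$ such that the polynomial matrices $\overline{GP}(\theta)$ and $\overline J(\theta)$ keep their ranks at all integers $\theta=j>j_0$. Their product is zero, so $\Ker\overline{GP}(j)=\im\overline J(j)$ for these $j$.

Suppose $p=p_j\la^j+\cdots$ is a solution of degree $j>j_0$. The coefficient of $\la^j$ in $GPp=Gc$ gives $\overline{GP}(j)p_j=0$. Hence $p_j=\overline J(j)u$ for some constant vector $u$, and $p-J(u\la^j)$ is a solution of smaller degree. It is therefore enough to look for solutions of degree $\le j_0$, which is a finite linear system.
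\end{proof}

\subsection{The general case}

\begin{thm}\label{threshold}
The coboundary problem $\mathcal P(r,q)$ is algorithmically solvable if and only if $r(q-1)\le1$. When $r(q-1)\ge2$, it is unsolvable already for the abelian conformal algebra of rank $q$ and one fixed finite module.
\end{thm}

\begin{proof}
Let $r(q-1)\ge2$. Regard the operator $L$ of Lemma~\ref{machine} as an operator in $r(q-1)$ variables. This does not affect whether $y_1^\De v\in\im L$, since the extra variables can be set to zero. Now apply Proposition~\ref{cob} with $k=q$ and $g=y_1^\De v$.

For $q=1$, the space $C^0(A,M)$ is finite-dimensional, and $C^1(A,M)$ is the finite $H$-module $\Hom_H(A,H)\otimes_HM$. Linear dependence in it is decided by Gr\"obner bases.

It remains to treat $r=1$, $q=2$. Split $A$ and $M$ over $\QQ[\p]$ into free and torsion parts. By sesquilinearity, cochains vanish on the torsion of $A$, and $A$ kills the torsion of $M$. Let $\mathbb K$ contain the eigenvalues of $\p$ on the torsion of $M$. The equation $db=c$ is linear, so we may solve it over $\mathbb K$. The unknown $b$ consists of finitely many polynomials $p_j$ in one variable and finitely many constants, which are the coordinates of its values in the free and the torsion parts of $M$. We treat a constant as an unknown polynomial with zero derivative.

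Evaluate $db=c$ on the pairs of free generators of $A$, with variables $\la,\mu$. In the torsion part of $M$ eliminate $\mu=-\la-\p$. This gives equations in $\la$ alone. They are linear, with polynomial coefficients, in the constants, the $p_j(\la)$, and the derivatives of the $p_j$ at $-\la-\alpha$, where $\alpha$ runs over the eigenvalues.

In the free part of $M$ eliminate $\p=-\la-\mu$. Each coordinate gives an equation which is linear over $\mathbb K[\la,\mu]$ in the $p_j(\la)$, $p_j(\mu)$ and $p_j(\la+\mu)$. For a suitable $n$, write it as
\begin{equation}\label{web}
\sum_{i\le n}\mu^if_i(\la)+\sum_{i\le n}\la^ig_i(\mu)+\sum_{i\le n}\la^ih_i(\la+\mu)=c_0(\la,\mu),
\end{equation}
where $\deg c_0\le n$, and $f_i,g_i,h_i$ are known linear combinations of the $p_j$ with coefficients polynomial in one variable. The three sums are killed by $\p_\mu^{n+1}$, $\p_\la^{n+1}$ and $(\p_\la-\p_\mu)^{n+1}$, respectively, and $c_0$ is killed by each of these. By \eqref{web}, each sum is thus killed both by its own operator and by the product of the other two. These are coprime binary forms in $\p_\la,\p_\mu$ of degrees $n+1$ and $2n+2$, so the ideal they generate contains all forms of degree $3n+2$. It follows that $f_i,g_i,h_i$ have degree $\le3n+1$. Introduce their coefficients as new unknown constants. Then \eqref{web} is replaced by equations in one variable and finitely many linear equations among the constants.

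We have reached a system $Pp+P'\sigma p=c'$, where $(\sigma p)(\la)=p(-\la)$ and $P,P'$ are matrices over an algebra $D$ as in Lemma~\ref{ode}. Conjugation by $\sigma$ preserves $D$. Consider the system over $D$
\[
Pp+P'p'=c',\qquad(\sigma P\sigma)p'+(\sigma P'\sigma)p=\sigma c' .
\]
A solution $p$ of the former system gives the solution $(p,\sigma p)$ of the latter. A solution $(p,p')$ of the latter gives the solution $(p+\sigma p')/2$ of the former. Lemma~\ref{ode} completes the proof.
\end{proof}

\subsection{Trivial coefficients}

The modules used so far have torsion, as do the adjoint modules of the centrally extended Virasoro and current algebras. At the cost of two degrees, the whole construction can be placed inside a torsion-free algebra. As in \cite{BKV}, both $A$ and $\bd$ act by zero on $\CC$.

\begin{thm}\label{trivial}
Let $r(k-1)\ge2$. There is a finite two-step nilpotent conformal algebra $A$, free over $H$, for which it is undecidable whether a cocycle in $C^{k+2}(A,\CC)$ is a coboundary. In particular, this happens for $C^5(A,\CC)$ in one indeterminate.
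\end{thm}

\begin{proof}
Take $L$ as in the proof of Theorem~\ref{threshold}. The free generators of $A$ are $u,w_1,\dots,w_k$, a copy of the vector space $T^*$, copies $m_i(E^*)$ of $E^*$ for $1\le i\le k$, and copies $z_l(T^*)$ of $T^*$ for $1\le l\le r$. For $\tau\in T^*$ put
\[
[{w_i}_\bl\tau]=m_i\bigl(\tau\circ\kappa_i(\bl)\bigr),\qquad
[u_\bl\tau]=\sum_{l=1}^r\bigl(z_l(\tau\circ\p_l)+\p_lz_l(\tau)\bigr).
\]
The $m_i$ and $z_l$ are central, so the Jacobi identity holds. Give the arguments $u$ and $w_i$ the variables $\bmu$ and $\bl_i$, and in each cochain below eliminate the variable of the remaining argument. For $g\in E'[y]$ put
\[
c(u,\tau,w_1,\dots,w_k)=\tau(g\,e_0).
\]
This is a cocycle, since it vanishes whenever an argument is a bracket.

For a $(k+1)$-cochain $\gamma$, write
\begin{align*}
\gamma(m_i(\eta),u,w_1,\dots,\widehat w_i,\dots,w_k)&=\pm\eta(b_i),\\
\gamma(z_l(\tau),w_1,\dots,w_k)&=\pm\tau(h_l).
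\end{align*}
Here $b_i$ is an $E$-valued polynomial in $\bmu$ and the $\bl_j$ with $j\ne i$, and $h_l\in T[\bl_1,\dots,\bl_k]$. With a suitable choice of signs, \eqref{diff} gives
\[
(d\gamma)(u,\tau,w_1,\dots,w_k)=\tau\Bigl(\sum_i\kappa_i(\bl_i)b_i+\sum_l\Bigl(\p_l+\sum_i\la_{i,l}\Bigr)h_l\Bigr).
\]
If $d\gamma=c$, set $\bmu=0$ and pass to $T\langle k\rangle$. We get \eqref{keyeq}, so $g\in\im L$. Conversely, a solution of \eqref{keyeq} provides $b_i$ independent of $\bmu$ and $h_l$ for which the right side is $\tau(ge_0)$. Let $\gamma$ have only these components. Then $d\gamma$ vanishes on all other tuples of generators, so $d\gamma=c$. Now take $g=y_1^\De v$.
\end{proof}

\begin{remark}
For $r=1$, the variational complex of the Poisson vertex algebra $\Sym(A)$ is isomorphic to $C^\bullet(A,\Sym(A))$ \cite{BDSK}, and it contains $C^\bullet(A,\CC)$ as a direct summand. So there is a Hamiltonian differential operator, linear in the dependent variables, for which triviality of variational Poisson cocycles is undecidable.
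\end{remark}

\section{Deformations and isomorphisms}\label{s6}

A \emph{deformation of order $n$} of $A$ is a conformal algebra bracket on $A[h]/(h^{n+1})$, bilinear in $h$, which reduces to the given bracket modulo $h$. The action of $H$ is not deformed. In this section $L$ and $v$ are those of Lemma~\ref{machine}, $N$ and $M$ are those of \eqref{M}, and $c_\De$ denotes $c_g$ for $g=y_1^\De v$.

\begin{thm}\label{deform}
There are a finite two-step nilpotent conformal algebra $A$ in one indeterminate and a computable sequence of first-order deformations $\pi_\De$ of $A$, $\De\in\ZZ_+$, for which the following are equivalent:
\begin{enumerate}
\item $\pi_\De$ extends to a deformation of order $2$;
\item $\pi_\De$ extends to a polynomial family of conformal algebras;
\item $\De\in S$.
\end{enumerate}
In particular, integrability of first-order deformations is undecidable.
\end{thm}

\begin{proof}
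Take $k=3$. Let $A=(N\ltimes M)\oplus Hz$, where $M$ is abelian and $z$ is central. Define the first-order term $\pi=\pi_\De$ by
\[
\pi_\la(w_1,w_2)=\la^\De z,\qquad\pi_\la(w_3,z)=-v\,e_0 .
\]
The Jacobi identity for a bracket is the vanishing in $A\langle3\rangle$ of
\begin{equation}\label{jac}
[a_{\la_1}[a'_{\la_2}a'']]-[a'_{\la_2}[a_{\la_1}a'']]+[a''_{\la_3}[a_{\la_1}a']] .
\end{equation}
Add $h\pi+h^2\pi'$ to the bracket of $A$, where $\pi'$ is any sesquilinear skew-symmetric map. Let $b\in C^2(N,M)$ be the $M$-component of the restriction of $\pi'$ to $N$. For three arguments in $N$, the expression \eqref{jac} equals $h^2(db-c_\De)$ modulo $h^3$. So (1) implies (3) by Proposition~\ref{cob}.

Give $N$ degree $1$, give $z$ and the $E_i$ degree $2$, and give $T$ degree $3$. For a bracket which respects this grading, \eqref{jac} vanishes unless all three arguments have degree $1$. Both the bracket of $A$ and $\pi$ respect it, so $\pi$ is a first-order deformation. If $\De\in S$, choose $b$ with values in $\bigoplus H\otimes E_i$ and $db=c_\De$, and put $\pi'=b$. This respects the grading too. The terms of \eqref{jac} in $h^3$ and $h^4$ vanish, since $\pi(N,E_i)=0$ and $b$ is non-zero only on $N\otimes N$. So (3) implies (2). Clearly (2) implies (1).
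\end{proof}

\begin{thm}\label{iso}
Let $r\ge2$. There is a finite two-step nilpotent conformal algebra $A$ in $r$ indeterminates such that no algorithm decides whether a given finite two-step nilpotent conformal algebra is isomorphic to $A$.
\end{thm}

\begin{proof}
Take $k=2$. Let $N'=Hw_1'\oplus Hw_2'$ be a second copy of $N$. On the $H$-module $Hu\oplus N\oplus N'\oplus M$ define an algebra $A$ by the action of $N$ on $M$ and the brackets $[u_\bl w_i]=w_i'$. Define $A(\De)$ by the same brackets together with
\[
[{w_1}_\bl w_2]=c_\De(w_1,w_2)=\la_1^\De v\,e_0 .
\]
All brackets lie in the central submodule $N'\oplus T$. We show that $A\simeq A(\De)$ if and only if $c_\De$ is a coboundary, that is, if and only if $\De\in S$.

If $c_\De=db$, the map sending $w\in N$ to $w-b(w)$ and fixing the other summands is an isomorphism $A\to A(\De)$.

Conversely, let $\psi\colon A\to A(\De)$ be an isomorphism. In both algebras $T$ is the torsion submodule, and $N'\oplus M$ is the preimage of the centre of the quotient by $T$. So $\psi$ preserves $N'\oplus M$ and induces an automorphism $\bar\psi$ of the free module $Hu\oplus N$ of rank $3$. The rank $2$ submodules $\bar\psi(N)$ and $N$ have a common element $w\ne0$. If $\bar\psi(N)$ contained an element with non-zero component in $Hu$, its bracket with $w$ would be non-zero modulo $T$. This is impossible, since $\psi(N)$ is abelian. Thus $\bar\psi(N)\subset N$, and equality holds because both are direct summands of rank $2$. Hence $\psi(N)=\{w-b(w)\mid w\in N\}$ for an $H$-linear map $b\colon N\to N'\oplus M$. The commutativity of $\psi(N)$ says that $c_\De$ is the differential of the $M$-component of $b$.
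\end{proof}

\section{Open problems}\label{s7}

The arguments above leave the following questions unanswered.

\begin{enumerate}
\item In one indeterminate, is the vanishing of $\HH^q(A,M)$ decidable? The summand $\CC^e$ in Theorem~\ref{main} comes from $\HH^3(\s,\CC)$, and we do not know how to remove it.
\item Is the isomorphism problem solvable for finite conformal algebras in one indeterminate?
\item Are the Betti numbers with trivial coefficients computable? What is the least degree in which the phenomenon of Theorem~\ref{trivial} occurs?
\item Characterize the finite conformal algebras $A$ for which $\dim\HH^q(A,M)$ is a computable function of $q$ and $M$.
\end{enumerate}

\end{document}
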